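\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\def\R{\mathbb{R}}
\def\bro{\bar\rho}
\def\La{\Lambda}
\def\ep{\epsilon}
\def\sieq{\overset{\Sigma'}{=}}
\def\Ker{\operatorname{Ker}}
\def\Ima{\operatorname{Im}}

\title{A short proof of the existence of tangent bicharacteristics under spectral transition of the Hamilton map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardi and Nishitani found a normal form for a hyperbolic symbol whose Hamilton map changes type along the double manifold, and a condition under which a bicharacteristic reaches that manifold tangentially. We give short, self-contained proofs of both results. The bicharacteristic is obtained by trapping the Hamilton flow in a cusp, and the only spectral computation this requires is the trace and determinant of a $2\times2$ matrix. Their extension lemma is not used, and we show that their factorization result does not need it either.
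\end{abstract}

\noindent Key words and phrases: double characteristics, spectral transition, tangent bicharacteristic, normal form.

\noindent AMS 2020 classification: Primary 35L15; Secondary 34D05.

\section{Introduction}

Since the work of Ivrii and Petkov \cite{IP} and H\"ormander \cite{Ho}, hyperbolic operators with double characteristics have been classified by the Hamilton map $F_p=dH_p$ of the principal symbol $p$. Let
\[
p=-\xi_0^2+a(x,\xi'),\qquad a\geq0,\qquad x=(x_0,\dots,x_n),\quad \xi'=(\xi_1,\dots,\xi_n).
\]
We suppose that the double characteristics form a manifold $\Sigma$, on which $p$ vanishes exactly to order two and the symplectic form $\sigma$ has constant rank. The symbol is \emph{effectively hyperbolic} at $\rho\in\Sigma$ if $F_p(\rho)$ has a nonzero real eigenvalue. The remaining points are of two types, according to whether or not
\[
W(\rho)=\Ker F_p^2(\rho)\cap\Ima F_p^2(\rho)
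\]
is trivial. Where $W\neq\{0\}$, a bicharacteristic (an integral curve of $H_p$ in $\{p=0\}\setminus\Sigma$) may reach $\Sigma$ tangentially. Such a curve excludes Ivrii's factorization \cite{Iv} and can destroy $C^\infty$ well-posedness \cite{BN08,BN2}.

When the type is constant, tangent bicharacteristics were constructed by Nishitani \cite{N04}, who later shortened the argument \cite{N15}; see also \cite[Chapter 3]{N17}. Bernardi and Nishitani \cite{BN} allowed the type to change, in any codimension. Improving on \cite{BPP}, they obtained a normal form, which has since been applied in \cite{BN2,N26}. They then proved an existence theorem for tangent bicharacteristics, \cite[Proposition 4.1]{BN}. Its proof starts from an extension lemma, established through several symplectic changes of coordinates, and divides into two cases. In each case a singular system is solved by formal series in $t$ and $\log t$. The passage from formal to true solutions is taken from \cite[Sections 3.3 and 3.4]{N17}.

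Our main purpose is to prove this existence theorem directly. We use $x_0$ as time and stay on $p=0$. The leading part of the flow is then a planar system with a \emph{stable} equilibrium, so trajectories started at time $\ep$ remain in a fixed cusp with vertex on $\Sigma$, and we can let $\ep\to0$. The rapidly rotating variables are controlled by estimating their derivative along $H_p$, which satisfies an equation with skew-symmetric leading part. There is no change of symplectic coordinates, no division into cases and no formal series.

The orders of vanishing along the curve, the quadratic equation for its leading coefficient and Lemma \ref{lem:jacobi} come from \cite{BN}, which follows \cite{N17}. Lyapunov norms and trapping arguments are classical. Estimating fast variables through their derivatives is in the spirit of Kreiss's bounded derivative principle \cite{Kr}.

Section \ref{sec:nf} derives the normal form from one lemma of linear algebra. Section \ref{sec:tb} proves the existence theorem. It also shows that the constant $\kappa$ of \cite{BN} must be computed in the normalization adopted in the proof given there; our statement is valid in every normal form. Section \ref{sec:ef} treats the factorization.

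\section{Normal form}\label{sec:nf}

\subsection{Notation}

We work near a point $\bro\in\Sigma$, with smooth real functions, and use the convention $\{f,g\}=H_fg$, $\{\xi_j,x_j\}=1$. As in \cite{BN}, we write
\[
p=-\xi_0^2+\sum_{j=1}^d\phi_j(x,\xi')^2,
\]
where the $\phi_j$ are homogeneous of degree one with independent differentials. Put
\[
\phi_0=\xi_0,\qquad \phi=(\phi_1,\dots,\phi_d),\qquad \Sigma'=\{\phi=0\},
\]
so that $\Sigma=\Sigma'\cap\{\xi_0=0\}$. The symbol $\sieq$ means equality on $\Sigma'$, and $O^k(\Sigma')$ denotes a function of $(x,\xi')$ vanishing to order $k$ there.

The kernel of $\sigma|_{T\Sigma}$ is isomorphic to that of $(\{\phi_i,\phi_j\})_{0\le i,j\le d}$. This matrix does not depend on $\xi_0$, so it has constant rank $r$ on $\Sigma'$. A \emph{spectral transition} occurs at $\bro$ if both $W=\{0\}$ and $W\ne\{0\}$ occur in every neighborhood of $\bro$ in $\Sigma$.

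\subsection{The normal form}

With $\La=\xi_0-\phi_1$, we say that $p$ is \emph{of normal form} if
\begin{equation}\label{eq:nf}
p=-\La^2-2\La\phi_1+\theta\phi_1^2+\sum_{j=2}^d\phi_j^2,
\end{equation}
where $\theta(x,\xi')>-1$ is homogeneous of degree zero and
\begin{gather}
\{\La,\phi_i\}\sieq0,\qquad \{\phi_i,\phi_j\}\sieq0\qquad(0\le i\le d,\ \ r<j\le d),\label{eq:b1}\\
\begin{gathered}
\delta:=\{\phi_1,\phi_2\}(\bro)\ne0,\qquad \{\phi_2,\phi_j\}\sieq0\quad(3\le j\le r),\\
\det(\{\phi_i,\phi_j\}(\bro))_{3\le i,j\le r}\ne0 .
\end{gathered}\label{eq:b2}
\end{gather}
Note that $\La^2+2\La\phi_1=(\xi_0+\phi_1)(\xi_0-\phi_1)$.

\begin{prop}[{\cite[Proposition 2.1]{BN}}]\label{pro:nf}
If a spectral transition occurs at $\bro$, the $\phi_j$ can be chosen so that $p$ is of normal form. In any normal form, for $\rho\in\Sigma$,
\[
\theta(\rho)=0\iff W(\rho)\ne\{0\},\qquad
\theta(\rho)<0\iff p\text{ is effectively hyperbolic at }\rho .
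\]
Where $W=\{0\}$, the product of the nonzero eigenvalues of $F_p$ equals $\theta$ times a function which is smooth and positive near $\bro$.
\end{prop}

\begin{lem}\label{lem:lin}
Let $p=\langle G\psi,\psi\rangle$, where $\psi_0,\dots,\psi_d$ are independent defining functions of $\Sigma$ and $G$ is symmetric and invertible. Put $A_{ij}=\{\psi_j,\psi_i\}$. At each point of $\Sigma$, the maps $F_p$ and $2GA$ have the same nonzero eigenvalues, with multiplicities. Moreover $W\ne\{0\}$ if and only if the form $G$ is degenerate on $\Ima A$.
\end{lem}

\begin{proof}
Put $Ev=\sum v_jH_{\psi_j}$ and $B=GA$. Then $E$ is injective, $d\psi$ is surjective, $F_p=2EG\,d\psi$ and $d\psi\,E=A$. This gives the first assertion. It also gives $\Ima F_p^2=E\Ima B$ and $F_p^2E=4EB^2$, so that $W=E(\Ima B\cap\Ker B^2)$. This space is nontrivial exactly when
\[
\Ima B\cap\Ker B=G(\Ima A)\cap(\Ima A)^\perp
\]
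is nontrivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:nf}]
Take first $\psi=(\xi_0,\phi)$ and $G=\operatorname{diag}(-1,1,\dots,1)$. Since $A$ has constant rank, nondegeneracy of $G$ on $\Ima A$ is an open condition. A transition therefore forces $W(\bro)\ne\{0\}$. So there is $0\ne v\in\Ima A(\bro)$ with $Gv\in\Ker A(\bro)$. Then $\langle Gv,v\rangle=0$, whence $v_0\neq0$.

It follows that $\Ker A$ is transversal to $\{0\}\times\R^d$ near $\bro$. Thus
\[
K=\{y\in\R^d:(0,y)\in\Ker A\}
\]
is a smooth bundle of rank $d-r$ over $\Sigma'$, and there is a unique smooth $\alpha\in K^\perp$ with $(1,-\alpha)\in\Ker A$. We have $\alpha(\bro)\ne0$, because $(1,-\alpha)\perp v$. The skew block $M=(A_{ij})_{1\le i,j\le d}$ has rank $r$, since $\{0\}\times\R^d$ is complementary to the null vector $(1,-\alpha)$. Hence $\Ker M=K$, and there is a unique $\beta\in K^\perp$ with $M\beta=\alpha$. By skew symmetry $\beta\perp\alpha$.

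Choose an orthonormal frame $e_1,\dots,e_d$ with $e_1=\alpha/|\alpha|$, $e_2=\beta/|\beta|$ and $e_{r+1},\dots,e_d$ spanning $K$. Extend the frame, keeping it orthonormal, and the function $|\alpha|$ off $\Sigma'$, as functions of $(x,\xi')$ homogeneous of degree zero. Take
\[
|\alpha|\langle e_1,\phi\rangle,\quad\langle e_2,\phi\rangle,\quad\dots,\quad\langle e_d,\phi\rangle
\]
as the new $\phi_j$, and put $\theta=|\alpha|^{-2}-1$. Then \eqref{eq:nf} holds. On $\Sigma'$ the new brackets are computed as if the coefficients were constant, so \eqref{eq:b1} follows from the description of $\Ker A$. As $Me_2$ is a nonzero multiple of $e_1$, the first line of \eqref{eq:b2} holds. The second follows from the invertibility of $M$ on $K^\perp$, because the first line implies
\begin{equation}\label{eq:det}
\det(\{\phi_i,\phi_j\})_{1\le i,j\le r}\sieq\{\phi_1,\phi_2\}^2\det(\{\phi_i,\phi_j\})_{3\le i,j\le r}.
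\end{equation}

Now let $p$ be of normal form and take $\psi=(\La,\phi)$. On $\Sigma$ we have $A=0\oplus M_0\oplus O_{d-r}$, where $M_0$ is skew and, by \eqref{eq:det}, invertible. Thus $r$ is even and $\det M_0>0$. The restriction of $G$ to $\Ima A$ is $D=\operatorname{diag}(\theta,1,\dots,1)$. By Lemma \ref{lem:lin}, $W\ne\{0\}$ exactly when $\theta=0$, and the nonzero eigenvalues of $F_p$ are those of $2DM_0$. For $\theta\ne0$ their product is $2^r\theta\det M_0$. For $\theta\ge0$ they are eigenvalues of the skew matrix $2D^{1/2}M_0D^{1/2}$, hence imaginary. For $\theta<0$ the polynomial $\det(\mu-2DM_0)$ is negative at $\mu=0$, so it has a positive root.
\end{proof}

By \eqref{eq:b1} we can write $\{\La,\phi_j\}=\sum_{k=1}^da_{jk}\phi_k$ for $1\le j\le d$.

\begin{lem}\label{lem:jacobi}
We have $a_{21}\sieq\{\{\La,\phi_2\},\phi_2\}/\{\phi_1,\phi_2\}$, and $a_{j1}\sieq0$ for $j>r$.
\end{lem}

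\begin{proof}
Since $\{\phi_k,\phi_2\}\sieq0$ for $k\geq2$, we have $\{\{\La,\phi_j\},\phi_2\}\sieq a_{j1}\{\phi_1,\phi_2\}$. By the Jacobi identity the left side equals $H_\La\{\phi_j,\phi_2\}-H_{\phi_j}\{\La,\phi_2\}$. For $j>r$ both fields are tangent to $\Sigma'$ and both brackets vanish there.
\end{proof}

\section{Tangent bicharacteristics}\label{sec:tb}

From now on $p$ is of normal form up to a remainder:
\begin{equation}\label{eq:p}
p=-\La^2-2\La\phi_1+\theta\phi_1^2+\sum_{j=2}^d\phi_j^2+R,\qquad R=O^4(\Sigma'),
\end{equation}
with \eqref{eq:b1} and \eqref{eq:b2}. We may assume $x_0(\bro)=0$. Put
\[
\nu=\{\La,\{\La,\theta\}\}(\bro),\qquad
\kappa=\frac{\{\{\La,\phi_2\},\phi_2\}(\bro)}{\delta},\qquad
\kappa_*=\kappa-\{\theta,\phi_2\}(\bro).
\]

\begin{prop}\label{pro:main}
Assume that
\begin{equation}\label{eq:hyp}
\theta(\bro)=\{\La,\theta\}(\bro)=0,\qquad\{\phi_j,\theta\}(\bro)=0\quad(r<j\le d),
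\end{equation}
and that $\kappa_*^2-4\nu>0$. Let $b\ne0$ be a root of largest modulus of
\begin{equation}\label{eq:quad}
16b^2-4\kappa_*b+\nu=0 .
\end{equation}
Then $p$ has a bicharacteristic $\gamma$, parametrized by $x_0=t\in(0,T]$, which extends as a $C^1$ curve to $t=0$ with
\[
\gamma(0)=\bro,\qquad \gamma'(0)=H_\La(\bro)\in T_{\bro}\Sigma .
\]
Along $\gamma$ we have $\theta,\xi_0=O(t^2)$ and
\[
\phi_1=\delta b\,t^2+O(t^3),\qquad \phi_2=2\delta b^2t^3+O(t^4),\qquad \La,\phi_3,\dots,\phi_d=O(t^4).
\]
\end{prop}

This is \cite[Proposition 4.1]{BN}, with explicit asymptotics. That statement is written with $\kappa$, and its proof begins by arranging $\{\phi_j,\theta\}\sieq0$ for $1\le j\le r$, in which case $\kappa=\kappa_*$. We return to this point in Section \ref{sec:kappa}.

\subsection{The cusp}

By \eqref{eq:b1} the curve $\gamma_0(t)=\exp(tH_\La)\bro$ lies in $\Sigma$, and $x_0=t$ on it. Put
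\[
c=\{\theta,\phi_2\}(\bro)/\delta,\qquad\vartheta=\theta-c\phi_1 .
\]
Then $\kappa_*=\kappa-c\delta$, and by \eqref{eq:hyp}
\begin{equation}\label{eq:vt}
\begin{gathered}
\{\phi_2,\vartheta\}(\bro)=0,\\
\vartheta(\gamma_0(t))=\nu t^2/2+O(t^3),\qquad\{\La,\vartheta\}(\gamma_0(t))=\nu t+O(t^2).
\end{gathered}
\end{equation}
For $t=x_0>0$ we set
\[
Y=\frac{\phi_1}{\delta t^2},\qquad Z=\frac{\phi_2}{\delta t^3},\qquad w=(Y-b,\,Z-2b^2).
\]
The motion of $(Y,Z)$ will be governed by the planar field
\[
f(Y,Z)=\Big(-2Y+\frac ZY,\ \ -3Z+\kappa_*Y+\frac{Z^2}{2Y^2}-\frac\nu4\Big).
\]
By \eqref{eq:quad}, $f$ vanishes at $(b,2b^2)$. Its derivative there is
\[
L=\begin{pmatrix}-4&1/b\\ \kappa_*-4b&-1\end{pmatrix},\qquad
\operatorname{tr}L=-5,\qquad \det L=8-\frac{\kappa_*}b=\frac{\sqrt{\kappa_*^2-4\nu}}{|b|}>0,
\]
where the last equality uses the choice of root. Both eigenvalues of $L$ thus have negative real part. The inner product $(v,v')=\int_0^\infty\langle e^{sL}v,e^{sL}v'\rangle\,ds$, whose norm we denote by $\|\cdot\|$, satisfies $2(v,Lv)=-|v|^2$. So we can fix $\eta>0$ such that
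\begin{equation}\label{eq:lyap}
(w,f(Y,Z))\le0\quad\text{and}\quad|Y|\ge|b|/2\qquad\text{when }\|w\|\le\eta .
\end{equation}

For small $T$, let $\Gamma$ be the set of points $\rho$ with $p(\rho)=0$, $0<t=x_0\le T$ and
\begin{equation}\label{eq:cusp}
|\rho-\gamma_0(t)|\le t,\quad|\vartheta-\nu t^2/2|\le t^2,\quad|\La|+\sum_{j\ge3}|\phi_j|\le t^3,\quad\|w\|\le\eta .
\end{equation}
We shall show that suitable trajectories satisfy the stronger bounds
\begin{equation}\label{eq:better}
\begin{gathered}
\rho-\gamma_0(t)=O(t^2),\qquad\vartheta-\nu t^2/2=O(t^3),\\
|\La|+\sum_{j\ge3}|\phi_j|=O(t^4),\qquad w=O(t).
\end{gathered}
\end{equation}
All implied constants below are independent of $T$ and of the starting time $\ep$.

In $\Gamma$ we have $|\phi_1|\asymp t^2$, $\theta=O(t^2)$ and $\phi_j=O(t^3)$ for $j\ge2$. A smooth function is $O(t)$ in $\Gamma$ if it vanishes at $\bro$, and $O(t^2)$ if it vanishes on $\Sigma'$. Also $R=O(t^8)$ and $H_R=O(t^6)$. The equation $p=0$ gives $\La(\La+2\phi_1)=O(t^6)$, so that
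\begin{equation}\label{eq:La}
\La=O(t^4),\qquad\xi_0=\phi_1(1+O(t^2))\neq0 .
\end{equation}
Since $H_px_0=-2\xi_0$, the integral curves of $V=-H_p/(2\xi_0)$ in $\Gamma$ are bicharacteristics parametrized by $x_0$. From \eqref{eq:p},
\begin{equation}\label{eq:Hp}
H_p=-2(\La+\phi_1)H_\La+2(\theta\phi_1-\La)H_{\phi_1}+\phi_1^2H_\theta+2\sum_{j\ge2}\phi_jH_{\phi_j}+H_R .
\end{equation}
Hence, in $\Gamma$,
\begin{equation}\label{eq:V}
V=H_\La+\Big(\frac\La{\phi_1}-\theta\Big)H_{\phi_1}-\frac{\phi_1}2H_\theta-\sum_{j\ge2}\frac{\phi_j}{\phi_1}H_{\phi_j}+O(t^3).
\end{equation}
The coefficients of $H_{\phi_1}$ and $H_\theta$ are $O(t^2)$, and those in the sum are $O(t)$. With \eqref{eq:b1} and \eqref{eq:hyp} this gives
\begin{equation}\label{eq:crude}
V=H_\La+O(t),\qquad V\theta=O(t),\qquad V\phi_j=O(t),\qquad V\La=O(t^3).
\end{equation}

\subsection{Estimates along the flow}

We first choose a starting point at time $\ep\in(0,T)$. By Taylor's formula, \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:vt}, at the point $\gamma_0(\ep)-b\ep^2H_{\phi_2}(\bro)$ we have $x_0=\ep$ and
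\[
\phi_1=\delta b\ep^2+O(\ep^3),\qquad\phi_j=O(\ep^3)\ \ (j\ge2),\qquad\vartheta=\nu\ep^2/2+O(\ep^3).
\]
The differentials of $x_0,\phi_1,\dots,\phi_d$ are independent at $\bro$, because $H_\La x_0=1$ and $H_\La\phi_j=0$ there. So we can move $(x,\xi')$ by $O(\ep^3)$ to obtain
\begin{equation}\label{eq:init}
x_0=\ep,\qquad w=0,\qquad\phi_3=\dots=\phi_d=0 .
\end{equation}
Finally take for $\xi_0$ the root $\phi_1(1+O(\ep^2))$ of $p=0$. The resulting point $\rho_\ep$ satisfies \eqref{eq:better} with $t=\ep$, and so lies in $\Gamma$ if $T$ is small. Let $\gamma_\ep$ be the integral curve of $V$ with $\gamma_\ep(\ep)=\rho_\ep$.

\begin{lem}\label{lem:key}
If $\gamma_\ep([\ep,t_1])\subset\Gamma$, then \eqref{eq:better} holds along $\gamma_\ep$ on $[\ep,t_1]$, with constants independent of $\ep$ and $t_1$.
\end{lem}

\begin{proof}
We use the following elementary fact. If $v(t)$ takes values in a Euclidean space and $\langle v,v'\rangle\le Ct^k|v|$ with $k\ge0$, then $|v(t)|\le|v(\ep)|+Ct^{k+1}$.

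\smallskip\noindent
\emph{1. Distance to $\gamma_0$.} By \eqref{eq:crude} and \eqref{eq:cusp},
\[
(\gamma_\ep-\gamma_0)'=H_\La(\gamma_\ep)-H_\La(\gamma_0)+O(t)=O(t).
\]
Hence $\gamma_\ep-\gamma_0=O(t^2)$.

\smallskip\noindent
\emph{2. The $\phi_j$ with $j>r$.} Here $\{\La,\phi_j\}=O(t^3)$ by Lemma \ref{lem:jacobi}, $\{\phi_k,\phi_j\}=O(t^2)$ by \eqref{eq:b1}, and $\{\theta,\phi_j\}=O(t)$ by \eqref{eq:hyp}. So \eqref{eq:V} gives $V\phi_j=O(t^3)$, and $\phi_j=O(t^4)$.

\smallskip\noindent
\emph{3. The $\phi_j$ with $3\le j\le r$.} This step is empty if $r=2$. Put $u=(\phi_3,\dots,\phi_r)$ and $z=H_pu$. By \eqref{eq:Hp}, \eqref{eq:b1} and \eqref{eq:b2},
\[
z=Ju+g,\qquad J_{jk}=2\{\phi_k,\phi_j\}\quad(3\le j,k\le r),
\]
where $J$ is skew and invertible, and $g$ is a combination, with smooth coefficients, of $\La$, $\theta\phi_1$ and the products $\phi_k\phi_l$ $(1\le k,l\le d)$. By \eqref{eq:La} and \eqref{eq:crude}, $g=O(t^4)$ and $Vg=O(t^3)$. Since $Vu=-z/(2\xi_0)$ and $u=O(t^3)$,
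\[
Vz=-\frac{Jz}{2\xi_0}+(VJ)u+Vg=-\frac{Jz}{2\xi_0}+O(t^3).
\]
The singular term is orthogonal to $z$, so $\langle z,Vz\rangle\le Ct^3|z|$. At $t=\ep$ we have $z=g=O(\ep^4)$ by \eqref{eq:init}. Hence $z=O(t^4)$, and $u=J^{-1}(z-g)=O(t^4)$.

\smallskip\noindent
\emph{4. The function $\vartheta$.} By steps 2 and 3, along $\gamma_\ep$ formula \eqref{eq:V} reduces to
\begin{equation}\label{eq:V2}
V=H_\La-(\phi_2/\phi_1)H_{\phi_2}+O(t^2).
\end{equation}
With step 1 and \eqref{eq:vt} this gives $V\vartheta=\nu t+O(t^2)$. Hence $\vartheta=\nu t^2/2+O(t^3)$.

\smallskip\noindent
\emph{5. The pair $(\phi_1,\phi_2)$.} From \eqref{eq:V2},
\[
V\phi_1=\delta\phi_2/\phi_1+O(t^2).
\]
From \eqref{eq:V} and Lemma \ref{lem:jacobi}, as $\{\phi_j,\phi_2\}=O(t^2)$ for $j\ge2$,
\[
V\phi_2=\kappa\phi_1+\delta\Big(\frac\La{\phi_1}-\theta\Big)-\frac{c\delta}2\phi_1+O(t^3).
\]
Now $p=0$ gives $\La/\phi_1=\theta/2+\phi_2^2/(2\phi_1^2)+O(t^4)$, and step 4 gives $\theta=\nu t^2/2+c\phi_1+O(t^3)$. Therefore
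\[
V\phi_2=\kappa_*\phi_1+\frac{\delta\phi_2^2}{2\phi_1^2}-\frac{\delta\nu}4t^2+O(t^3).
\]
In terms of $Y$ and $Z$, the two equations read $tw'=f(Y,Z)+O(t)$. By \eqref{eq:lyap} we obtain $(w,w')\le C\|w\|$. Since $w(\ep)=0$, it follows that $w=O(t)$.

The bound for $\La$ is \eqref{eq:La}.
\end{proof}

\subsection{Proof of Proposition \ref{pro:main}}

Each bound in \eqref{eq:better} improves on the corresponding one in \eqref{eq:cusp} by a factor $O(t)$. Fix $T$ so small that \eqref{eq:better} implies \eqref{eq:cusp} with strict inequalities. The set $\Gamma\cap\{x_0\ge\ep\}$ is compact, $V$ is smooth near it, and $Vp=0$. By Lemma \ref{lem:key}, $\gamma_\ep$ therefore exists and stays in $\Gamma$ on all of $[\ep,T]$.

As $V$ is bounded on $\Gamma$, the Arzel\`a--Ascoli theorem gives a sequence $\ep\to0$ along which $\gamma_\ep$ converges locally uniformly on $(0,T]$. The limit $\gamma$ is an integral curve of $V$ in $\Gamma$ and satisfies \eqref{eq:better}. This gives the stated asymptotics, and shows that $\gamma(t)\to\bro$ as $t\to0$. Finally $\gamma'=H_\La(\gamma)+O(t)\to H_\La(\bro)$ by \eqref{eq:crude}.\qed

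\medskip
The reflection $(x_0,\xi_0)\mapsto(-x_0,-\xi_0)$, together with a change of sign of $\phi_1$, preserves the hypotheses. So a curve with the same asymptotics exists for $x_0<0$.

\subsection{The constant $\kappa_*$ and an example}\label{sec:kappa}

The normal form is not unique. For $h=O^1(\Sigma')$ one may replace $\phi_1$ by $(1+h)\phi_1$ and $\theta$ by $(1+\theta)(1+h)^{-2}-1$. This is how $\theta$ is normalized in \cite{BN}. On $\Sigma$ the change affects neither $\theta$ nor $H_\La$, so it preserves \eqref{eq:hyp} and $\nu$. It subtracts $2\{h,\phi_2\}(\bro)$ from both $\kappa$ and $\{\theta,\phi_2\}(\bro)$. Thus $\kappa_*$ is invariant, and it is the value of $\kappa$ after normalization.

As an example, consider near $x=0$, $\xi=(0,\dots,0,1)$, with $n\ge3$,
\[
p=-\xi_0^2+(1+\theta(x))x_1^2\xi_n^2+(\xi_1+x_0\xi_n)^2,\qquad\theta(0)=\partial_{x_0}\theta(0)=0 .
\]
This is of normal form with $\phi_1=-x_1\xi_n$ and $\phi_2=\xi_1+x_0\xi_n$, and
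\[
\delta=1,\qquad\kappa=0,\qquad\kappa_*=\partial_{x_1}\theta(0),\qquad\nu=\partial_{x_0}^2\theta(0).
\]
For $\theta=x_1$ we get $b=1/4$ and $x_1=-x_0^2/4+O(x_0^3)$, in agreement with the explicit bicharacteristic recorded in \cite{BN2}.

For $\theta=x_2^2$ no bicharacteristic tends to $\bro$. Indeed $\La$ and $x_2$ are conserved, so they would vanish on such a curve. Then $p=0$ gives $\phi_2=0$, whence $H_p\phi_1=0$ and $\phi_1=0$, and the curve would lie in $\Sigma$. Yet the change above with $h=x_1$ produces a normal form with $\kappa=2$ and $\nu=0$. So without the normalization, $\kappa_*$ cannot be replaced by $\kappa$ in Proposition \ref{pro:main}.

\section{Elementary factorization}\label{sec:ef}

A \emph{microlocal elementary factorization} at $\bro$ is a decomposition
\[
p=-(\xi_0-\lambda)(\xi_0-\mu)+Q
\]
in a conic neighborhood of $\bro$, where $\lambda$, $\mu$ and $Q\ge0$ are real symbols in $(x,\xi')$ of orders $1$, $1$ and $2$, such that
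\[
|\{\xi_0-\lambda,Q\}|\le CQ,\qquad|\{\xi_0-\lambda,\xi_0-\mu\}|\le C(\sqrt Q+|\lambda-\mu|).
\]
By homogeneity we state all estimates on $|\xi'|=1$. The factor $\lambda$ below is the one chosen in \cite{BN}. We only shorten the verification and remove its dependence on the extension lemma.

\begin{prop}[{\cite[Proposition 5.1]{BN}}]
Let $p$ be as in \eqref{eq:p}, with $\theta\ge0$ near $\bro$. Put $\phi'=(\phi_2,\dots,\phi_d)$ and $m=\sqrt\theta+|\phi_1|+\sqrt{|\phi'|}$. If
\[
\{\La,\theta\}=O(m^2),\qquad\{\{\La,\phi_2\},\phi_2\}=O(m),
\]
then $p$ has a microlocal elementary factorization at $\bro$.
\end{prop}

\begin{proof}
Put $q=|\phi'|+\sqrt\theta\,|\phi_1|+\phi_1^2$, so that $m|\phi_1|+|\phi|^2=O(q)$. Solve
\[
\sum_{k=3}^r\beta_k\{\phi_k,\phi_j\}=a_{j1}\qquad(3\le j\le r),
\]
and set $\ell=\sum_{k=3}^r\beta_k\phi_k$ and $\lambda=-\mu=(1+\ell-N\phi_1^2|\xi'|^{-2})\phi_1$. Then
\[
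Q=|\phi'|^2+\theta\phi_1^2-2\ell\phi_1^2+S,\qquad S=O^4(\Sigma').
\]
The remainder is $S=2N\phi_1^4|\xi'|^{-2}+R-(\lambda-\phi_1)^2$. So for large $N$, and in a small neighborhood, $Q\asymp q^2$. Also $dQ=O(q)$ and
\[
H_{\xi_0-\lambda}=X+O(q),\qquad X=H_\La-\phi_1\sum_{k=3}^r\beta_kH_{\phi_k}.
\]
For the first inequality it thus suffices to prove $XQ=O(q^2)$.

We have $X\phi=O(|\phi|)$. Moreover $X\phi_j=O(q)$ for $j\ge2$. For $3\le j\le r$ this follows from the choice of the $\beta_k$. For $j>r$ it follows from Lemma \ref{lem:jacobi}, which also gives $a_{21}=O(m)$ and hence the case $j=2$. Since $\theta\ge0$, Taylor's formula gives $d\theta=O(\sqrt\theta)$, so $X\theta=O(m^2)$. Applying $X$ to the four terms of $Q$ we find
\[
XQ=O\big(|\phi'|q+(m^2\phi_1^2+\theta|\phi_1||\phi|)+(q\phi_1^2+|\phi'||\phi|^2)+|\phi|^4\big)=O(q^2).
\]
Finally $\{\xi_0,\phi_1\}\sieq0$ and $\lambda-\phi_1=O^2(\Sigma')$, so
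\[
\{\xi_0-\lambda,\xi_0+\lambda\}=2\{\xi_0,\lambda\}=O(|\phi|)=O(\sqrt Q+|\lambda|).\qedhere
\]
\end{proof}

\end{document}
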